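\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ql}{\mathbb{Q}_l}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\MM}{\mathcal{MM}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
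\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Mixed motives and Reconstruction: Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the motivic Galois group of the mixed motives generated by an abelian variety. We prove an anabelian theorem for it: together with its projection to the Galois group of mixed Tate motives, it recovers the base field and the Hodge structure of the abelian variety.

\vspace{2mm}

Let $X$ be an abelian variety of dimension $g$ over a field $k\subset\CC$, and let $\DM_X$ be the symmetric monoidal stable $\infty$-category generated by its motive. Building on \cite{Tan} and \cite{DTD}, Iwanari \cite{I} presents $\DM_X$ by a derived quotient stack and attaches to it an affine group scheme $MG(X)$ over $\QQ$, which acts on $H_1(X)=H_1(X(\CC),\QQ)$. The construction is unconditional. If the motivic $t$-structure exists, then $MG(X)$ is the Tannaka dual of its heart. For several classes of abelian varieties over number fields, the main theorem of \cite{I} decomposes the $l$-adic form of this group as
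\[
UG(X)\rtimes MG_{pure}(X),
\]
with $UG(X)$ pro-unipotent and $MG_{pure}(X)$ the group of numerical motives.

The reductive factor is a coarse invariant. It is $\GL_2$ for every elliptic curve without complex multiplication. The unipotent factor comes from a bar construction on motivic cohomology groups about which very little is known; even their vanishing in negative degrees is open. We ask how much geometry this factor retains.

Let $MTG(k)$ be the group obtained by the same construction from mixed Tate motives (cf.\ \cite{Sp}). Restriction gives a homomorphism $MG(X)\to MTG(k)$. We treat it as an analogue of the projection from the fundamental group of a variety $Y$ to the Galois group of its base field:

\vspace{2mm}
\begin{center}
\begin{tabular}{c c}
\hline
Anabelian geometry & Mixed motives \\
\hline
$\Gal(\bar K/K)$ & $MTG(k)$ \\
$\pi_1(Y)$ & $MG(X)$ \\
\hline
\end{tabular}
\end{center}
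\vspace{2mm}

\noindent
Our fields will be algebraically closed, so their ordinary Galois groups are trivial. Every representation of $MG(X)$ has an underlying Nori motive, and hence an underlying mixed Hodge structure (Section~\ref{groups}). For an isomorphism of fields $\sigma:k\to k'$, we write $X^\sigma$ for the base change of $X$.

\begin{Theorem}\label{main}
Let $k$ and $k'$ be algebraically closed subfields of $\CC$ of infinite transcendence degree, for example $k=k'=\CC$. Let $X$ and $X'$ be abelian varieties over $k$ and $k'$. Suppose given a commutative square of affine group schemes over $\QQ$
\[
\begin{CD}
MG(X') @>f>> MG(X)\\
@VVV @VVV\\
MTG(k') @>t>> MTG(k)
\end{CD}
\]
in which $t$ is an isomorphism. Then $t$ determines an isomorphism of fields $\sigma:k\to k'$, and there is an isomorphism
\[
H_1(X^\sigma)\simeq f^*H_1(X)
\]
of Nori motives over $k'$, in particular of rational Hodge structures.
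\end{Theorem}

The homomorphism $f$ is otherwise arbitrary. It is not assumed to respect Hodge structures, Galois actions or the standard representations. There is no condition on the abelian varieties, and no conjecture is used.

\begin{Corollary}\label{cor}
In the situation of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $f^*H_1(X)\simeq H_1(X')$ as representations, then $X^\sigma$ is isogenous to $X'$.
\item The Hodge structure $H_1(X^\sigma)$ lies in the tannakian category generated by $H_1(X')$. If $f$ is an isomorphism, the two generate the same category.
\item Suppose that $X$ is simple, and that $X'$ is an elliptic curve or has Mumford--Tate group $\GSp(H_1(X'))$. Then $X^\sigma$ is isogenous to $X'$.
\end{enumerate}
Moreover, if $X\neq0$, then $MG(X)\to MTG(k)$ has no section.
\end{Corollary}

For instance, two complex elliptic curves have motivic Galois groups that are isomorphic over $MTG(\CC)$ exactly when they are isogenous. So $MG(X)$, as a group over $MTG(\CC)$, cannot be described in terms of its reductive quotient alone.

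\vspace{1mm}

The proof rests on three points.
\begin{itemize}
\item Weil reciprocity gives relations between points of the dual abelian variety and elements of $k^*$. We show that there are enough of them to detect any given point.
\item Such a relation, paired with a point of $X$, produces an element of $K_2(k)$. This is a Tate class, so $f$ preserves it. We take the point to be generic and compare residues in Galois cohomology. The geometric monodromy turns out to be the graph of the required isomorphism.
\item The field $k$ is recovered from the first two weights of $MTG(k)$.
\end{itemize}

The last point is close to known results. Bogomolov and Tschinkel \cite{BT} and Cadoret and Pirutka \cite{CP} reconstruct function fields from Milnor $K$-theory, and Topaz \cite{T} shows that the rational Milnor ring determines a perfect field of transcendence degree at least five. We need to identify the given isomorphism, so we include a short proof in our setting. It follows their idea of reading the Steinberg relation as a collinearity. The relations in the first point are Somekawa's \cite{So}. A reconstruction theorem of a different kind, from the abstract group of points of a Jacobian with the curve as a subset, is due to Zilber \cite{Z}. To our knowledge the rigidity statement for $f$, which is the main part of Theorem~\ref{main}, is new.

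We do not construct the motivic $t$-structure on $\DM_X$. We also do not know whether the kernel of $MG(X)\to MTG(k)$ is a characteristic subgroup, which is why this projection is part of the data. Some hypothesis on $k$ is necessary; see Remark~\ref{Qbar}.

\vspace{1mm}

Section 2 fixes notation and states the results that we quote. Section 3 constructs the relations, and Section 4 proves the rigidity statement. In Section 5 we reconstruct the field and complete the proofs.

\section{Notation and Convention}

Throughout, $k\subset\CC$ is algebraically closed of infinite transcendence degree, and $l$ is a fixed prime. For an abelian group $A$ we put $A_\QQ=A\otimes\QQ$. We write $k^*_\QQ$ additively.

\subsection{Mixed motives}
We use Voevodsky's category $\DM_{\mathrm{gm}}(k)$ with rational coefficients. We have (see \cite{MVW})
\[
\Hom(\QQ,\QQ(1)[1])=k^*_\QQ,\qquad \Hom(\QQ,\QQ(2)[2])=K_2(k)_\QQ,
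\]
and $\Hom(\QQ,\QQ(1)[i])=0$ for $i\ne1$. The group $K_2(k)_\QQ$ is generated by symbols $\{a,b\}$.

Let $M_1(X)$ be the summand of degree one of the motive of $X$, and put $V=M_1(X)[-1]$. Let $\widehat X$ be the dual abelian variety. Points $p\in X(k)$ and $q\in\widehat X(k)$ define morphisms
\[
[p]:\QQ\to V[1],\qquad [q]:V\to\QQ(1)[1],
\]
additively in $p$ and $q$. Their $l$-adic realizations are the usual Kummer classes. The compact part $\DM_{\mathrm{gm},X}$ of $\DM_X$ is the thick tensor subcategory generated by $V$ and its dual. For $X\neq0$ it contains $\QQ(\pm1)$. For $X=0$ we define it to be the category of mixed Tate motives, so that $MG(0)=MTG(k)$.

\subsection{Motivic Galois groups}\label{groups}
The group $MG(X)$ is the coarse moduli space of the derived group of tensor automorphisms of the singular realization \cite[Section 4.1]{I}. Thus the cohomology in degree zero of the realization is a cohomological functor
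\[
H:\DM_{\mathrm{gm},X}\to\Rep(MG(X)),
\]
and $H(V)=H_1(X)$. Call an object \emph{concentrated} if its realization lies in degree zero. For concentrated $M$ and $N$ we obtain a natural linear map
\[
\Hom(M,N[1])\to\Ext^1(H(M),H(N)).
\]

Let $\MM(k)$ be the category of Nori motives \cite{HM}. The singular realization lifts to a symmetric monoidal functor to $D^b(\MM(k))$ (see \cite{CG}, \cite{Tu}). Therefore Nori's group acts on it and maps to $MG(X)$, compatibly with the projection to $MTG(k)$. This gives an exact tensor functor
\begin{equation}\label{nori}
\Rep(MG(X))\to\MM(k),
\end{equation}
which sends $H(M)$ to the zeroth cohomology of the Nori realization of $M$.

\subsection{Galois representations}
For a subfield $K\subset k$, let $\bar K$ be its algebraic closure in $k$, and put $\Gamma_K=\Gal(\bar K/K)$. Let $\GG(k)$ be the colimit, over finitely generated $K\subset k$, of the categories of continuous finite dimensional $\Ql$-representations of $\Gamma_K$. It depends only on the abstract field $k$. We write $M_l\in\GG(k)$ for the $l$-adic realization of a Nori motive, or of a concentrated object, $M$.

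For a finitely generated extension $L/K$, the map $\Gamma_L\to\Gamma_K$ has open image. Hence $H^1(K,W)\to H^1(L,W)$ is injective for every representation $W$ of $\Gamma_K$. The Kummer map $k^*\otimes\Ql\to\Ext^1_{\GG(k)}(\Ql,\Ql(1))$ is injective, since the multiplicative group of a finitely generated field is free modulo a finite subgroup.

We use the following form of a theorem of Ayoub \cite[Th\'eor\`emes 2.34 and 2.57]{A}, combined with the comparison of topological and \'etale monodromy.

\begin{Theorem}[Ayoub]\label{ayoub}
Let $k_0\subset L\subset\CC$, with $k_0$ algebraically closed and $L/k_0$ finitely generated, and let $M$ be a Nori motive over $L$. Then the Zariski closure of the image of $\Gamma_L$ in $\GL(M_l)$ is the base change to $\Ql$ of a normal $\QQ$-subgroup of the motivic Galois group of $M$.
\end{Theorem}

\section{Relations between points and units}

The purpose of this Section is to find many elements in the kernel
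\[
\RR=\operatorname{Ker}\bigl(\widehat X(k)_\QQ\otimes k^*_\QQ\longrightarrow\Hom(V,\QQ(2)[2])\bigr)
\]
of the product.

Let $C$ be a smooth projective connected curve over $k$ and let $j:C\to\widehat X$ be a morphism. For $g_1,g_2\in k(C)^*$ and $c\in C(k)$, let
\[
\partial_c(g_1,g_2)=\bigl(g_2^{\ord_c g_1}/g_1^{\ord_c g_2}\bigr)(c)\in k^*_\QQ
\]
be the tame symbol. Somekawa's relation reads
\begin{equation}\label{weil}
\sum_{c\in C(k)}j(c)\otimes\partial_c(g_1,g_2)\in\RR .
\end{equation}
Indeed, the localization sequence shows that $\sum_c[c]\cdot\partial_c(g_1,g_2)$ vanishes in
$H^3(C,\QQ(2))=\Hom(\QQ,M(C)(1)[1])$. One then applies the morphism $M(C)\otimes V\to\QQ(1)[1]$ given by the Poincar\'e bundle.

\begin{Lemma}\label{contract}
Suppose that $C$, $j$ and a point $z\in C(k)$ are defined over an algebraically closed subfield $k_0\subset k$, and let $y\in C(k)\setminus C(k_0)$. Then there are $\rho\in\RR$ and a linear form $\mu:k^*_\QQ\to\QQ$ with
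\[
(1\otimes\mu)(\rho)=j(y)-j(z).
\]
\end{Lemma}

\begin{proof}
Choose $h\in k_0(C)$ whose zeros $z_1=z,z_2,\dots,z_d$ are simple. Choose $g_2\in k_0(C)$ with $g_2(z_1)=2$ and $g_2(z_i)=1$ for $i>1$. The element $\tau=h(y)$ is transcendental over $k_0$. Put $g_1=1-\tau/h$. Its divisor is $\sum y_i-\sum z_i$, where $y_1=y,y_2,\dots,y_d$ are the points of $h^{-1}(\tau)$.

Transport $\ord_z$ to $k_0(y)\simeq k_0(C)$ and extend it to a valuation of $k$. Let $\mathfrak m$ be the maximal ideal. Then $\tau\in\mathfrak m$, so the divisor $h^{-1}(\tau)$ specializes to $h^{-1}(0)$. After renumbering, $y_i$ specializes to $z_i$.

The tame symbol at $z_i$ is $g_2(z_i)^{-1}$. At $y_i$ it is $g_2(y_i)$, which lies in $g_2(z_i)(1+\mathfrak m)$. At a zero or pole $c$ of $g_2$ it is a power of $1-\tau/h(c)$. This lies in $1+\mathfrak m$, because $h(c)\in k_0^*\cup\{\infty\}$. All other tame symbols are trivial.

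The element $2$ has infinite order in $k^*/(1+\mathfrak m)$. So there is a linear form $\mu$ which kills $1+\mathfrak m$ and has $\mu(2)=1$. Take for $\rho$ the relation \eqref{weil}.
\end{proof}

\begin{Proposition}\label{relations}
Let $q_1\in\widehat X(k)$ be a point of infinite order. There are points $q_2,\dots,q_r\in\widehat X(k)$ and a finite set $\mathcal A$ of vectors $a=(a_1,\dots,a_r)\in(k^*_\QQ)^r$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $\sum_sq_s\otimes a_s\in\RR$ for all $a\in\mathcal A$.
\item If $m\in\Ql^r$ satisfies $\sum_sm_sa_s=0$ in $k^*\otimes\Ql$ for all $a\in\mathcal A$, then $m_1=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $C$ be the normalization of an irreducible curve in $\widehat X$ through $0$ and $q_1$. Apply Lemma~\ref{contract} to a point above $0$ and to a point above $q_1$, with the same $y$. Subtracting, we obtain
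\[
q_1=(1\otimes\mu)(\rho)-(1\otimes\mu')(\rho'),\qquad\rho,\rho'\in\RR.
\]
Complete $q_1$ to a basis $q_1,\dots,q_r$ of a subspace of $\widehat X(k)_\QQ$ large enough that $\rho=\sum q_s\otimes a_s$ and $\rho'=\sum q_s\otimes a'_s$. Then $\mu(a_s)-\mu'(a_s')$ equals $1$ for $s=1$ and $0$ otherwise. Hence
\[
m_1=\mu\Bigl(\sum m_sa_s\Bigr)-\mu'\Bigl(\sum m_sa'_s\Bigr)
\]
for all $m\in\Ql^r$, and $\mathcal A=\{a,a'\}$ has the required properties.
\end{proof}

\section{Rigidity over the mixed Tate group}

In this Section we show that a realization of $\Rep(MG(X))$ which is the usual one on Kummer motives is also the usual one on $H_1(X)$. We begin with a standard fact of Kummer theory.

\begin{Lemma}\label{kummer}
Suppose that $X$ is defined over a finitely generated field $K\subset k$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $p\in X(k)$ be generic over $K$, and let $L\subset k$ be finitely generated over $K(p)$. Then $[p]_l$ restricts to a homomorphism $\Gal(\bar L/L\bar K)\to V_l$ whose image spans $V_l$.
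\item Let $q\in\widehat X(k)$ be generic over $K$. Then the extension $[q]_l$ of $V_l$ by $\Ql(1)$ does not split over any nonzero subobject of $V_l$ in $\GG(k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The Galois group of $\bar K(p)$ surjects onto $\pi_1(X_{\bar K})$, hence onto the Tate module. The image of $\Gal(\bar L/L\bar K)$ in this Galois group is open. This proves (i).

For (ii), let $W\subset V_l$ be nonzero. The restricted extension is the image of $[q]_l$ in $H^1(L,W^\vee(1))$, for large $L$. By (i) applied to $\widehat X$, its restriction to $\Gal(\bar L/L\bar K)$ is a nonzero homomorphism.
\end{proof}

Let $F:\Rep(MG(X))\to\GG(k)$ be an exact $\QQ$-linear tensor functor, equipped with an isomorphism $F(\QQ(1))\simeq\Ql(1)$. We abbreviate $F(H(M))$ to $FM$, and likewise for extension classes. We say that $F$ \emph{preserves Kummer classes} if $Fa=a_l$ in $\Ext^1(\Ql,\Ql(1))$ for all $a\in k^*$.

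\begin{Theorem}\label{rigid}
Suppose that $F$ preserves Kummer classes. Then there are finitely generated fields $K\subset L\subset k$ and a point $p\in X(k)$ with the following property. The object $V_l\oplus FV$ is defined over $K$, the class $([p]_l,F[p])$ is defined over $L$, and the image of the resulting homomorphism
\[
\Delta=\Gal(\bar L/L\bar K)\longrightarrow V_l\oplus FV
\]
spans the graph of an isomorphism $V_l\simeq FV$ in $\GG(k)$.
\end{Theorem}

\begin{proof}
We may assume that $X\ne0$. Note that $\dim FV=\dim V_l$, since $F$ is a tensor functor.

\vspace{1mm}
\emph{Step 1: an auxiliary extension.}
Let $q_1\in\widehat X(k)$ be generic over a finitely generated field of definition of $X$. Take $q_2,\dots,q_r$ and $\mathcal A$ from Proposition~\ref{relations}. Define a concentrated object $E$ by the triangle
\[
\QQ(1)^r\longrightarrow E\longrightarrow V\xrightarrow{([q_s])}\QQ(1)^r[1].
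\]
Each $a\in\mathcal A$ is a morphism $\QQ(1)^r\to\QQ(2)[1]$. The obstruction to extending it to $E$ is the image of $\sum q_s\otimes a_s$ in $\Hom(V,\QQ(2)[2])$, which vanishes. Choose an extension $\xi_a:E\to\QQ(2)[1]$.

Both $E_l$ and $FE$ contain $\Ql(1)^r$. Let $B$ be the quotient of $E_l\oplus FE$ by the diagonal copy. We have an exact sequence
\[
0\to\Ql(1)^r\to B\to V_l\oplus FV\to0,
\]
where the first map is taken through $E_l$. Since $F$ preserves Kummer classes, the class $((\xi_a)_l,-F\xi_a)$ vanishes on the diagonal copy. It therefore comes from a class
\[
\eta_a\in\Ext^1_{\GG(k)}(B,\Ql(2)),
\]
whose restriction to $\Ql(1)^r$ is $a_l$. Let $K$ be a finitely generated field over which $X$ and all these finitely many objects, maps and classes are defined.

\vspace{1mm}
\emph{Step 2: comparison in $K_2$.}
As $k$ has infinite transcendence degree, there is a point $p\in X(k)$ generic over $K$. Since $\Hom(\QQ,\QQ(1)[2])=0$, the morphism $[p]$ lifts to $x:\QQ\to E[1]$.

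Fix $a\in\mathcal A$. The composite $\xi_a\circ x$ lies in $K_2(k)_\QQ$, so it is a sum of $n$ symbols for some $n$. Thus $\xi_a\circ x=c'\circ c$ for suitable
\[
c:\QQ\to\QQ(1)^n[1],\qquad c':\QQ(1)^n\to\QQ(2)[1].
\]
Let $\widetilde E$ be the fiber of $(\xi_a,-c'):E\oplus\QQ(1)^n\to\QQ(2)[1]$. It is concentrated, and $(x,c)$ lifts to a morphism $\QQ\to\widetilde E[1]$. Both the $l$-adic realization and $F\circ H$ preserve the existence of such a lift. So, in continuous cohomology $H^2(L,\Ql(2))$ of a large finitely generated field $L$,
\[
(\xi_a)_l\cup x_l=c'_l\cup c_l,\qquad F\xi_a\cup Fx=Fc'\cup Fc .
\]
The right hand sides agree, because $F$ preserves Kummer classes. Take $L\supset K(p)$ large enough for all $a\in\mathcal A$, and let $y\in H^1(L,B)$ be the image of $(x_l,Fx)$. We have shown that
\begin{equation}\label{cup}
\eta_a\cup y=0\quad\text{in }H^2(L,\Ql(2))\qquad(a\in\mathcal A).
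\end{equation}

\vspace{1mm}
\emph{Step 3: residues.}
The group $\Delta$ acts trivially on $B$, so $y$ restricts to a homomorphism $\Delta\to B$. Let $J$ be the span of its image. It is stable under $\Gamma_L$, because $\Delta$ is normal. Let $N\subset J$ be the span of the images of the inertia groups of all divisorial valuations of $L\bar K$ over $\bar K$.

Let $w$ be such a valuation, and let $\kappa$ be the residue field of its restriction to $L$. This field is finitely generated over $K$. The restriction of $y$ to inertia is the residue
\[
\partial_wy\in H^0(\kappa,B(-1)),
\]
which we view as a morphism $\Ql(1)\to B$ in $\GG(k)$. The class $\eta_a$ is defined over $K$, so it is unramified at $w$. Taking the residue of \eqref{cup} gives $\eta_a\cup\partial_wy=0$ in $H^1(\kappa,\Ql(1))$. Since $\Gamma_\kappa\to\Gamma_K$ has open image, the pullback of $\eta_a$ along $\partial_wy$ vanishes over a finite extension of $K$.

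Now $N$ is the direct sum of the images of finitely many of the $\partial_wy$. Hence $N$ is a sum of copies of $\Ql(1)$ in $\GG(k)$, and every $\eta_a$ vanishes on $N$. In particular, if the line spanned by $m\in\Ql(1)^r$ lies in $N$, then $\sum m_sa_s=0$ for all $a\in\mathcal A$. Proposition~\ref{relations}(ii) gives
\begin{equation}\label{N0}
N\cap\Ql(1)^r\subset N_0:=0\oplus\Ql(1)^{r-1}.
\end{equation}

\vspace{1mm}
\emph{Step 4: the graph.}
The object $N$ maps to zero in $V_l$, which is pure of weight $-1$. Let $W$ be the quotient of $FV$ by the image of $N$, and put $\bar B=B/(N+N_0)$. By \eqref{N0} we have an exact sequence
\[
0\to\Ql(1)\to\bar B\to V_l\oplus W\to0,
\]
and its restriction to $V_l$ is the extension $[q_1]_l$.

Let $I$ be the image of $J$ in $\bar B$. The homomorphism $\Delta\to\bar B$ is unramified at every divisorial valuation. By purity of the branch locus, it factors through the fundamental group of a smooth projective model of $L\bar K$ over $\bar K$. So $I$ is a quotient of the rational Tate module of an Albanese variety, and is pure of weight $-1$. In particular $I\cap\Ql(1)=0$.

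The kernel of $I\to W$ lies in the preimage of $V_l$ and meets $\Ql(1)$ trivially. It therefore splits $[q_1]_l$ over its image in $V_l$, and so it is zero by Lemma~\ref{kummer}(ii). On the other hand, $I\to V_l$ is surjective by Lemma~\ref{kummer}(i). We conclude that
\[
\dim V_l\le\dim I\le\dim W\le\dim FV=\dim V_l .
\]
Hence $W=FV$, and $I$ maps isomorphically onto both $V_l$ and $FV$. The image of $J$ in $V_l\oplus FV$ is therefore the graph of an isomorphism.
\end{proof}

\section{Reconstruction of the base field}

\subsection{}
We first read off the symbol map from the mixed Tate group. Recall that $MTG(k)=U\rtimes\mathbb G_m$, where $\mathcal O(U)=\bigoplus_{n\ge0}\mathcal O_n$ is a graded Hopf algebra with $\mathcal O_0=\QQ$. So the characters of $MTG(k)$ are the $\QQ(n)$, and $\Ext^1(\QQ,\QQ(n))=0$ for $n\le0$.

\begin{Lemma}\label{lowweight}
In $\Rep(MTG(k))$ we have $\Ext^1(\QQ,\QQ(1))=k^*_\QQ$. The product $k^*_\QQ\otimes k^*_\QQ\to\Ext^2(\QQ,\QQ(2))$ has the same kernel as the symbol map to $K_2(k)_\QQ$.
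\end{Lemma}

\begin{proof}
Let $A=\bigoplus_{n\ge0}A_n$ be the motivic algebra of mixed Tate motives, so that $H^i(A_n)=H^i(k,\QQ(n))$. Let $P=\QQ\otimes_A\QQ$ be its bar construction. By definition $\mathcal O(U)=H^0(\tau P)$, where $\tau$ divides a cofibrant model by the differential ideal generated in negative degrees.

The complex $P_1=A_1[1]$ is $k^*_\QQ$ placed in degree zero. We may therefore choose a model whose elements of nonzero degree have weight at least two. Then $\mathcal O_n=H^0(P_n)$ for $n\le2$. The bar filtration gives an exact sequence
\[
H^0(P_2)\to k^*_\QQ\otimes k^*_\QQ\to H^2(A_2)=K_2(k)_\QQ,
\]
whose first map is the reduced coproduct. Finally, the cobar complex gives $\Ext^1(\QQ,\QQ(1))=\mathcal O_1$ and $\Ext^2(\QQ,\QQ(2))=\operatorname{Coker}(\mathcal O_2\to\mathcal O_1\otimes\mathcal O_1)$.
\end{proof}

\begin{Proposition}\label{field}
Let $\theta:k^*_\QQ\to k'^*_\QQ$ be a linear isomorphism such that $\theta\otimes\theta$ identifies the kernels of the symbol maps. Then $\theta=c\,\sigma$ for a unique $c\in\QQ^*$ and a unique isomorphism of fields $\sigma:k\to k'$.
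\end{Proposition}

\begin{proof}
\emph{Step 1: algebraic numbers.}
Put $Z=\Qb^*_\QQ$. In either field, if $0\ne a\in Z$ and $\{a,b\}=0$, then $b\in Z$. Indeed, the relation holds in a finitely generated extension of $\Qb$. If $b\notin Z$, its tame symbol along a divisor where $b$ has nonzero order is a nonzero multiple of $a$.

Let $S=\{x\in k^*:\theta(x)\in Z\}$. This subgroup contains the roots of unity and an element of infinite order. By the Steinberg relation and the preceding remark, if $x\in S$ has infinite order then $1-x\in S$. Hence $u\pm v\in S$ whenever $u,v\in S$ and $u/v$ has infinite order. If $S$ contains a transcendental $x$, then it contains $x+1$, $x+2$ and $2=(x+2)-x$. So in every case $S$ contains an algebraic number $a$ of infinite order.

By Garland's theorem \cite{G}, $K_2(\Qb)_\QQ=0$. Thus $\{\theta(a),\theta(b)\}=0$ for all $b\in\Qb^*$, and $\theta(Z)\subset Z$. By symmetry, $\theta(Z)=Z$.

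\vspace{1mm}
\emph{Step 2: collinearity.}
Put $D=\dlog\circ\,\theta:k^*\to\Omega^1_{k'/\QQ}$. Its kernel is $\Qb^*$, its image spans a $k'$-vector space of infinite dimension, and $D(x)\wedge D(1+x)=0$ for $x\neq0,-1$. For transcendental $x$, the vectors $D(x)$ and $D(1+x)$ are nonzero and distinct. So there is a unique $\rho(x)\in k'\setminus\{0,-1\}$ with
\begin{equation}\label{rho}
D(1+x)=\frac{\rho(x)}{1+\rho(x)}D(x).
\end{equation}
Consequently, if $y/x$ is transcendental, then
\begin{equation}\label{line}
D(x+y)=\frac{D(x)+\rho(y/x)D(y)}{1+\rho(y/x)} .
\end{equation}

Call $x,y$ \emph{independent} if $D(x),D(y)$ are linearly independent. In that case $D(1)=0$, $D(x)$ and $D(y)$ are the vertices of a triangle. In barycentric coordinates,
\[
D(1+x)=(1:\rho(x):0),\quad D(1+y)=(1:0:\rho(y)),\quad D(x+y)=(0:1:\rho(y/x)).
\]
By \eqref{line}, the point $D(1+x+y)$ lies on the line joining each of these points to the opposite vertex. The first two lines show that it equals $(1:\rho(x):\rho(y))$. The third line, and \eqref{rho} applied to $x+y$, then give
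\begin{equation}\label{generic}
\rho(y/x)=\rho(y)/\rho(x),\qquad\rho(x+y)=\rho(x)+\rho(y).
\end{equation}

\vspace{1mm}
\emph{Step 3: the homomorphism $\sigma$.}
Put $\sigma(0)=0$. For $x\in k^*$, put $\sigma(x)=\rho(xz)/\rho(z)$, where $D(z)\notin k'D(x)$. If $D(z),D(z')$ are linearly independent modulo $k'D(x)$, then \eqref{generic} gives
\[
\rho(xz')/\rho(xz)=\rho(z'/z)=\rho(z')/\rho(z).
\]
Any two choices of $z$ can be compared with a third, so $\sigma$ is well defined. It is multiplicative, and it agrees with $\rho$ on transcendental elements.

To prove $\sigma(x+y)=\sigma(x)+\sigma(y)$, we may multiply by a common factor. So assume that $x$ and $y$ are transcendental and that $x+y$ is transcendental or zero. Choose $w$ with $D(w)$ outside the span of the values of $D$ at the nonzero elements among $x,y,x+y$. By \eqref{line}, the pair $x,y+w$ is independent. Then \eqref{generic} yields
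\[
\sigma(x+y)+\sigma(w)=\sigma(x+y+w)=\sigma(x)+\sigma(y)+\sigma(w).
\]
Thus $\sigma:k\to k'$ is a homomorphism of fields.

\vspace{1mm}
\emph{Step 4: comparison with $\theta$.}
Let $x$ be transcendental. The forms $D(x)$ and $D(1+x)$ are closed, so differentiating \eqref{rho} gives $d\sigma(x)\wedge D(x)=0$. Hence $D(x)=c(x)\dlog\sigma(x)$ for some $c(x)\in k'^*$. For independent $x,y$, equation \eqref{line} becomes
\[
c(x+y)\bigl(d\sigma(x)+d\sigma(y)\bigr)=c(x)\,d\sigma(x)+c(y)\,d\sigma(y).
\]
So $c(x)=c(y)$, and $c(x)=c$ does not depend on $x$. Differentiating again, we get $dc\wedge d\sigma(x)=0$ for all $x$, so $c\in\Qb$. Taking a residue along a zero of $\sigma(x)$, in a finitely generated extension of $\Qb$, shows that $c\in\QQ$.

It follows that $\chi=\theta-c\,\sigma$ takes values in $Z$. Since $\theta$ is surjective and $\Qb\subset\sigma(k)$, the map $\sigma$ is surjective. For transcendental $x$, consider the relation $\{\theta(1-x),\theta(x)\}=0$. Its tame symbol along a zero of $\sigma(1-x)$ is a nonzero multiple of $\chi(x)$. So $\chi(x)=0$. Transcendental elements generate $k^*$, and hence $\chi=0$.

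For uniqueness, if $\theta=c\,\sigma$ then \eqref{rho} forces $\sigma=\rho$ on transcendental elements.
\end{proof}

\subsection{}
We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
The character $t^*\QQ(1)$ generates the character group of $MTG(k')$, and $\Ext^1(\QQ,t^*\QQ(1))\neq0$. So it is isomorphic to $\QQ(1)$. By Lemma~\ref{lowweight}, a choice of isomorphism gives a map $\theta$ as in Proposition~\ref{field}, say $\theta=c\,\sigma$. Changing the choice multiplies $\theta$ by a scalar. Thus $\sigma$ depends only on $t$, and we may arrange that $c=1$.

Identify $k$ with $k'$, and $\GG(k)$ with $\GG(k')$, by means of $\sigma$. Using \eqref{nori} for $X'$, define
\[
F:\Rep(MG(X))\xrightarrow{f^*}\Rep(MG(X'))\to\MM(k')\to\GG(k').
\]
Kummer classes come from the mixed Tate group. Since the square commutes, $F$ preserves them. Take $K$, $L$ and $p$ from Theorem~\ref{rigid}.

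Consider the Nori motive $T=H_1(X^\sigma)\oplus f^*H_1(X)$ over $k'$, and the extension $M$ of $\QQ$ by $T$ with class $([p^\sigma],f^*[p])$. The realization $M_l$ is the extension $([p]_l,F[p])$. We may enlarge $L$ so that this extension of Nori motives is defined over $L$. This replaces the image of $\Delta$ by a subgroup of finite index, and does not change its span.

The group $\Delta$ acts trivially on $T_l$ and on $\Ql$. So the Zariski closure of its image in $\GL(M_l)$ is a linear subspace of $T_l=\Hom(\Ql,T_l)$, namely the graph in Theorem~\ref{rigid}. Apply Theorem~\ref{ayoub} to $\bar K\subset L\bar K$. It shows that this subspace is defined over $\QQ$ and is stable under the motivic Galois group. It is therefore the realization of a submotive of $T$. This submotive projects isomorphically onto both summands, since its realization does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
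Complex abelian varieties with isomorphic rational Hodge structures are isogenous, and an isogeny descends to an algebraically closed field of definition. This gives (i).

If $X'=0$, then $f^*H_1(X)$ has only even weights, so $X=0$ by Theorem~\ref{main}. This gives the last assertion, and (ii) in that case.

Let $X'\ne0$. The kernel of $MG(X')\to\GL(H_1(X'))$ is pro-unipotent. This is proved in \cite[Section 4.2]{I}, by an argument that applies to the singular realization and uses no hypothesis on $X'$. Hence every simple representation of $MG(X')$ is a subquotient of a tensor construction on $H_1(X')$. The Hodge structure $f^*H_1(X)\simeq H_1(X^\sigma)$ is semisimple, so it lies in the tannakian category generated by $H_1(X')$. If $f$ is an isomorphism, then the kernel of the representation $f^*H_1(X)$ is also pro-unipotent, and the same argument gives the opposite inclusion. This proves (ii).

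Under the hypothesis of (iii), $H_1(X')$ is the only simple object of type $\{(-1,0),(0,-1)\}$ in the category that it generates. So $X^\sigma$ is isogenous to a power of $X'$, and it is simple.
\end{proof}

\begin{Remark}\label{Qbar}
Theorem~\ref{main} fails for $k=\Qb$. In that case the unipotent radical of $MTG(k)$ is free on graded generators, and Nori's group surjects onto $MTG(k)$, by the results of \cite{DG}. Hence $MG(X)\to MTG(k)$ is surjective. Let $X$ be an elliptic curve without complex multiplication. The cocharacter $z\mapsto\operatorname{diag}(z,1)$ of a Levi subgroup $\GL_2\subset MG(X)$ lifts $\mathbb G_m$. Lifting the free generators equivariantly gives a section of $MG(X)\to MTG(k)$.
\end{Remark}

\end{document}
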